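\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumitem}

\newtheorem*{assertion*}{Assertion}
\newtheorem{mythm}{Theorem} \numberwithin{mythm}{section}
\newtheorem{myobs}[mythm]{Observation}
\newtheorem{mylem}[mythm]{Lemma}
\newtheorem{myquest}{Question}
\newtheorem*{myclaim*}{Claim}

\newcommand{\N}{\mathbb{N}}
\newcommand{\w}{\omega}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\script}{\mathcal}
\newcommand{\addN}{\operatorname{add}(\mathcal{N})}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\rest}{\mathord{\restriction}}

\begin{document}

\title{No least obstruction for normal spanning trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bowler, Geschke and Pitz stated that under MA+$\neg$CH every binary tree with tops is a subgraph of every $(\aleph_0,\aleph_1)$-graph, so that one graph could represent this entire class of obstructions for normal spanning trees.

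Our main result, proved in ZFC, is that not even $\aleph_1$ many graphs can do so, whether as subgraphs or as minors. Moreover, no $(\aleph_0,\aleph_1)$-graph is subgraph-minimal, and none is minor-minimal unless $\mathfrak r=\aleph_1<\cont$.

We then prove sharp replacements for the refuted statement. Under MA+$\neg$CH, any fewer than $\cont$ many $(\aleph_0,\aleph_1)$-graphs contain a common full binary tree with tops. Under the Open Colouring Axiom, every binary tree with tops embeds into every $(\aleph_0,\aleph_1)$-graph after passing to an uncountable set of its tops. Finally, all $(\aleph_0,\aleph_1)$-graphs contain a full binary tree with tops if and only if the additivity of measure exceeds $\aleph_1$.
\end{abstract}

\maketitle

\section{The results}

A rooted spanning tree of a graph is \emph{normal} if every edge of the graph joins two vertices that are comparable in the tree order. A \emph{model} of a graph $G$ in a graph $H$ is a family of disjoint, non-empty, connected \emph{branch sets} $V_x\subseteq V(H)$, one for each $x\in V(G)$, such that $H$ has an edge between $V_x$ and $V_y$ for each edge $xy$ of $G$. If there is such a model, $G$ is a \emph{minor} of $H$. Connected minors inherit the property of having a normal spanning tree, and Halin \cite{Halin} asked for the minors that obstruct it.

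The basic obstructions are the \emph{$(\aleph_0,\aleph_1)$-graphs}. These are the bipartite graphs with $\aleph_0$ vertices on one side, which we call \emph{nodes}, and $\aleph_1$ vertices of infinite degree on the other, which we call \emph{tops}. They occur in the list of forbidden minors proposed by Diestel and Leader \cite{DL}, and also in the corrected list of Pitz \cite{PitzNew,PitzHalin}. A \emph{binary tree with tops} is an $(\aleph_0,\aleph_1)$-graph with node set $2^{<\w}$ whose tops form a subset of $2^\w$, each top being adjacent only to initial segments of itself. It is \emph{full} if each top is adjacent to all its finite initial segments.

Call a set of $(\aleph_0,\aleph_1)$-graphs a \emph{basis} if every $(\aleph_0,\aleph_1)$-graph has a minor in it. Call an $(\aleph_0,\aleph_1)$-graph \emph{minor-minimal} if it is a minor of each of its $(\aleph_0,\aleph_1)$-minors, and define \emph{subgraph-minimal} in the same way. Diestel and Leader asked for a description of the minor-minimal graphs. Under Martin's Axiom (MA) and the negation of the Continuum Hypothesis (CH), the following answer was published.

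\begin{assertion*}[Bowler, Geschke and Pitz, {\cite[Theorem~1.1]{BGP}}]
MA+$\neg$CH implies that every binary tree with tops is isomorphic to a subgraph of every $(\aleph_0,\aleph_1)$-graph.
\end{assertion*}

This would give a basis with one element. The assertion cannot be strengthened as it stands, because its conclusion is false. Our main result shows, without any assumption beyond ZFC, that every basis has at least $\aleph_2$ elements.

\begin{mythm}\label{main}
Let $\script G$ be a set of at most $\aleph_1$ many $(\aleph_0,\aleph_1)$-graphs. Then there is a binary tree with tops that has no minor in $\script G$. It can be found as a spanning subgraph of any given full binary tree with tops.
\end{mythm}

The gap in \cite{BGP} lies in the proof of Lemma~4.3. There, two forcing conditions are amalgamated by extending an isomorphism of finite binary trees. For this, any two of the branches involved have to split at the same level as their images, which the $\Delta$-system argument does not ensure.

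The method behind Theorem~\ref{main} also rules out minimal graphs. We write $\mathfrak r$ for the reaping number.

\begin{mythm}\label{minimal}
No $(\aleph_0,\aleph_1)$-graph is subgraph-minimal. If $\mathfrak r>\aleph_1$ or CH holds, then no $(\aleph_0,\aleph_1)$-graph is minor-minimal. In particular, there is no minor-minimal one under MA.
\end{mythm}

For minors, the case $\mathfrak r=\aleph_1<\cont$ remains open. We next determine how much of the assertion can be recovered. Under its original hypothesis, a single tree does serve for many graphs at once, provided that it may depend on them.

\begin{mythm}\label{MAthm}
Assume MA+$\neg$CH, and let $\script G$ and $\script H$ be sets of fewer than $\cont$ many $(\aleph_0,\aleph_1)$-graphs. Then some full binary tree with tops embeds as a subgraph into every member of $\script H$ and has no minor in $\script G$.
\end{mythm}

Since MA+$\neg$CH implies $2^{\aleph_1}=\cont$, there are at most $\cont$ many $(\aleph_0,\aleph_1)$-graphs up to isomorphism. So $\script G$ cannot be allowed to have size $\cont$, and by Theorem~\ref{main} neither can $\script H$. It also follows that under MA+$\neg$CH the least size of a basis is exactly $\cont$.

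If the tree is to be arbitrary, Theorem~\ref{main} shows that we cannot always embed all of it. Under Todor\v cevi\'c's Open Colouring Axiom (OCA), it is enough to give up some tops. A \emph{restriction} of an $(\aleph_0,\aleph_1)$-graph is a subgraph induced by all the nodes and uncountably many of the tops.

\begin{mythm}\label{OCAthm}
Assume OCA. For every binary tree with tops $T$ and every $(\aleph_0,\aleph_1)$-graph $H$, some restriction of $T$ embeds into $H$ as a subgraph.
\end{mythm}

Even this does not follow from MA+$\neg$CH, as we show in Theorem~\ref{noMA}.

Lastly, by \cite[Lemmas~4.1 and~4.2]{BGP}, MA+$\neg$CH implies that every $(\aleph_0,\aleph_1)$-graph contains \emph{some} spanning binary tree with tops, and \emph{some} full one. These statements are correct, so the consequence of the assertion quoted in \cite{GKMP} is unaffected. We prove both from weaker hypotheses, and for the second we find the exact one. Here $\addN$ is the additivity of Lebesgue measure.

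\begin{mythm}\label{exact}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item If $\mathfrak r>\aleph_1$, then every $(\aleph_0,\aleph_1)$-graph has a binary tree with tops as a spanning subgraph.
\item Every $(\aleph_0,\aleph_1)$-graph has a full binary tree with tops as a subgraph if and only if $\addN>\aleph_1$. The same holds with `minor' in place of `subgraph'.
\end{enumerate}
\end{mythm}

Theorem~\ref{main} needs only Lemmas~\ref{separation}, \ref{catch} and~\ref{coding}. None of our proofs relies on a result of \cite{BGP}. Ideas taken from there and from elsewhere are credited where they are used.

\section{Colourings, forests with tops, and their minors}

Unless another node set is specified, we identify the nodes of an $(\aleph_0,\aleph_1)$-graph with $\N=\{0,1,\dots\}$. Our references for set theory are \cite{Kunen} and \cite{Blass}. Recall that $\mathfrak b$ is the least size of a subset of $\N^\N$ that is unbounded under eventual domination $\leq^*$. A set $R$ \emph{splits} a set $F$ if $F\cap R$ and $F\setminus R$ are both infinite, and $\mathfrak r$ is the least size of a family of infinite subsets of $\N$ whose members cannot all be split by one set. We have $\aleph_1\leq\addN\leq\mathfrak b\leq\mathfrak r\leq\cont$, and MA implies $\addN=\cont$.

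\subsection*{Colourful graphs}
An $(\aleph_0,\aleph_1)$-graph is \emph{colourful} if its nodes can be coloured with $\aleph_0$ colours so that every top has a neighbour of every colour. Any countably infinite set may serve as the set of colours. A full binary tree with tops is colourful: give each level its own colour.

\begin{mylem}\label{reaping}
If $\mathfrak r>\aleph_1$, then every $(\aleph_0,\aleph_1)$-graph is colourful.
\end{mylem}

\begin{proof}
Put $R_0=\N$, and recursively choose $R_{n+1}\subseteq R_n$ splitting $N(c)\cap R_n$ for every top $c$. Give colour $n$ to the nodes in $R_n\setminus R_{n+1}$, and colour $0$ to any nodes left over.
\end{proof}

\subsection*{Forests with tops}
An $(\aleph_0,\aleph_1)$-graph is a \emph{forest with tops} if the neighbourhoods of its tops have enumerations $N(c)=\{v_c(k):k\in\N\}$ such that, for all tops $c$ and $d$,
\begin{enumerate}[label=(F\arabic*)]
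\item\label{F1} if $v_c(k)=v_d(l)$, then $k=l$ and $v_c(j)=v_d(j)$ for all $j\leq k$, and
\item\label{F2} if $c\neq d$, then the sequences $v_c$ and $v_d$ differ.
\end{enumerate}
Isolated nodes are allowed. For $c\neq d$, the number of common neighbours of $c$ and $d$ is the least $k$ with $v_c(k)\neq v_d(k)$.

Consider a model of one $(\aleph_0,\aleph_1)$-graph $G$ in another, $H$. Only countably many branch sets contain a node of $H$. As the tops of $H$ are pairwise non-adjacent, every other branch set is a single top. Whenever $b$ is a top of $G$ and $V_b=\{c\}$ for a top $c$ of $H$, put $f(b)=c$. We call $f$ the \emph{top map} of the model. It is injective, and it is defined on all but countably many tops of $G$.

The next lemma bounds minors by means of finite separators, in the spirit of Thomas's work on binary trees with tops \cite{Thomas}.

\begin{mylem}\label{separation}
Let $f$ be the top map of a model of $G$ in a forest with tops $H$. Then all distinct $b,b'\in\dom(f)$ satisfy
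\[|N_G(b)\cap N_G(b')|\leq|N_H(f(b))\cap N_H(f(b'))|.\]
\end{mylem}

\begin{proof}
Let $c=f(b)$ and $d=f(b')$, and let $S=\{v_c(j):j<k\}$ be their set of common neighbours. Let $W$ consist of all tops $e$ with $v_e(k)=v_c(k)$, together with their neighbours $v_e(j)$ for $j\geq k$. By \ref{F1}, every edge leaving $W$ ends in $S$. Since $c\in W$ and $d\notin W$, the set $S$ separates $c$ from $d$.

If $a$ is a common neighbour of $b$ and $b'$, then $V_a$ contains the interior of a $c$--$d$ path, and therefore meets $S$. As branch sets are disjoint, there are at most $|S|$ such vertices $a$.
\end{proof}

\subsection*{Lists}
A \emph{list assignment} for $H$ gives each top $c$ of $H$ a non-empty countable family $\script F_c$ of infinite subsets of $\N$. Consider a model, with top map $f$, of an $(\aleph_0,\aleph_1)$-graph $G$ in a spanning $(\aleph_0,\aleph_1)$-subgraph of $H$. We say that the model is \emph{caught} by the assignment if
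\[N_G(b)\in\script F_{f(b)}\quad\text{for uncountably many }b\in\dom(f).\]
The following use of Fodor's Lemma is taken from the proof of \cite[Theorem~6.2]{BGP}.

\begin{mylem}\label{catch}
Let $H$ be an $(\aleph_0,\aleph_1)$-graph and $\script G$ a set of at most $\aleph_1$ many $(\aleph_0,\aleph_1)$-graphs. Then some list assignment for $H$ catches all models of members of $\script G$ in spanning $(\aleph_0,\aleph_1)$-subgraphs of $H$.
\end{mylem}

\begin{proof}
We may assume $\script G=\{G_i:i<\w_1\}$, with repetitions allowed. Enumerate the tops of $G_i$ as $b^i_\beta$ and those of $H$ as $c_\alpha$, for $\alpha,\beta<\w_1$, and put
\[\script F_{c_\alpha}=\{N_{G_i}(b^i_\beta):i,\beta\leq\alpha\}.\]
The top map of a model of $G_i$ has the form $b^i_\beta\mapsto c_{g(\beta)}$ for an injection $g$ defined on a co-countable subset of $\w_1$. By Fodor's Lemma, $g$ is not regressive on any co-countable set. Hence $i\leq\beta\leq g(\beta)$ for uncountably many $\beta$, and these $\beta$ show that the model is caught.
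\end{proof}

\section{Finding subgraphs that omit given minors}

We now delete edges so that no model is caught. The idea is to let the first $k+1$ neighbours of a top reveal the first $k+2$ elements of the sets on its list. Coding countably many earlier reals into a later one is the device by which Kubi\'s and Vejnar \cite[Theorem~2.1]{KV}, following Sierpi\'nski, cover an uncountable square by countably many continuous functions. What matters for us is the speed at which the code can be read.

\begin{mylem}\label{coding}
Let $H$ be a colourful $(\aleph_0,\aleph_1)$-graph with a list assignment. Then $H$ has a spanning subgraph $H'$, isomorphic to a binary tree with tops, such that no model of an $(\aleph_0,\aleph_1)$-graph in $H'$ is caught.
\end{mylem}

\begin{proof}
Write $\script F_c=\{F^c_n:n\in\N\}$, and choose distinct $r_c\in2^\w$ for the tops $c$ of $H$. For infinite $F\subseteq\N$, let $F[k]$ be the set of its $k$ smallest elements. Take the hereditarily finite sets as colours. For each top $c$, recursively choose a neighbour $v_c(k)$ of colour
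\[\Big\langle\ \langle v_c(j):j<k\rangle,\ \ r_c\rest k,\ \ \langle F^c_n[k+2]:n\leq k\rangle\ \Big\rangle .\]
Let $H'$ be the spanning subgraph whose edges join each $c$ to the nodes $v_c(k)$. The first entry of the colour ensures \ref{F1} and the second ensures \ref{F2}, so $H'$ is a forest with tops.

Suppose that a model of $G$ in $H'$, with top map $f$, is caught. Then there is one $n$ such that $N_G(b)=F^{f(b)}_n$ for uncountably many $b$. As there are only countably many nodes, we find among these two distinct tops $b,b'$ whose images $c=f(b)$ and $d=f(b')$ satisfy $v_c(n)=v_d(n)$. Let $k\geq n$ be maximal with $v_c(k)=v_d(k)$. Then $c$ and $d$ have exactly $k+1$ common neighbours in $H'$. But the third entry of the colour of $v_c(k)$ shows that
\[N_G(b)[k+2]=F^c_n[k+2]=F^d_n[k+2]=N_G(b')[k+2].\]
So $b$ and $b'$ have at least $k+2$ common neighbours, contrary to Lemma~\ref{separation}.

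To see that $H'$ is isomorphic to a binary tree with tops, send each node $v_c(k)$ to the sequence $0^{v_c(0)}1\,0^{v_c(1)}1\cdots0^{v_c(k)}1$, and each top $c$ to the union of these sequences. By \ref{F1} and \ref{F2} this is well defined and injective. It misses infinitely many elements of $2^{<\w}$. Also, $H'$ has infinitely many isolated nodes, because infinitely many colours were never chosen. A bijection between these two sets completes the isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $H$ be a full binary tree with tops. Take the list assignment of Lemma~\ref{catch}, and let $H'$ be given by Lemma~\ref{coding}. A model in $H'$ of a member of $\script G$ would be caught by the first lemma, which the second forbids.
\end{proof}

Lemmas~\ref{reaping} and~\ref{coding} also prove Theorem~\ref{exact}(a). Theorem~\ref{minimal} is the case $\script G=\{H\}$ of the next result; for its last sentence, recall that MA implies $\mathfrak r=\cont$.

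\begin{mythm}
Let $H$ be an $(\aleph_0,\aleph_1)$-graph and $\script G$ a set of at most $\aleph_1$ many $(\aleph_0,\aleph_1)$-graphs. Then $H$ has a spanning $(\aleph_0,\aleph_1)$-subgraph $H'$ in which no member of $\script G$ has a model with finite branch sets. If $\mathfrak r>\aleph_1$ or CH holds, then $H'$ can be chosen to have no minor in $\script G$ at all.
\end{mythm}

\begin{proof}
Enumerate the tops of $H$ as $c_\alpha$ for $\alpha<\w_1$, and fix the list assignment of Lemma~\ref{catch}. It suffices to find $H'$ in which no model of the relevant kind is caught. If $\mathfrak r>\aleph_1$, this is done by Lemmas~\ref{reaping} and~\ref{coding}. In the other cases we specify $H'$ by choosing an infinite set $S_\alpha\subseteq N_H(c_\alpha)$ as the new neighbourhood of $c_\alpha$.

Suppose that $\mathfrak r=\aleph_1$, so that $\mathfrak b=\aleph_1$. Fix an unbounded, $\leq^*$-increasing sequence $\langle u_\alpha:\alpha<\w_1\rangle$ of increasing functions. For infinite $F\subseteq\N$, let $F(0)<F(1)<\cdots$ list its elements. As $\script F_{c_\alpha}$ is countable, we can choose $S_\alpha$ so sparse that for each $F\in\script F_{c_\alpha}$,
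\[S_\alpha(k)\geq u_\alpha(F(k+1))\quad\text{for all sufficiently large }k.\]
Consider a model of $G$ in $H'$ with finite branch sets and top map $f$. Let $J\in\N^\N$ be increasing and such that, for every node $a$ of $G$, all nodes in $V_a$ are at most $J(a)$. Suppose that $f(b)=c_\alpha$ and $F=N_G(b)\in\script F_{c_\alpha}$. The disjoint sets $V_{F(0)},\dots,V_{F(k)}$ all meet $S_\alpha$, so $S_\alpha(k)\leq J(F(k))$. For large $m$, choosing $k$ with $F(k)\leq m<F(k+1)$ gives
\[u_\alpha(m)\leq u_\alpha(F(k+1))\leq S_\alpha(k)\leq J(F(k))\leq J(m).\]
Thus $u_\alpha\leq^*J$. This holds for only countably many $\alpha$, so the model is not caught.

Finally, assume CH. Here we adapt the diagonalisation of \cite[Theorem~6.2]{BGP}. List all sequences of pairwise disjoint, possibly empty, subsets of $\N$ as $\langle W^\xi_a:a\in\N\rangle$ for $\xi<\w_1$. Given $\alpha$, list $(\alpha+1)\times\script F_{c_\alpha}$ as $\{(\xi_k,F_k):k\in\N\}$, and fix a non-principal ultrafilter $\script U$ containing $N_H(c_\alpha)$. Having chosen $s_0,\dots,s_{k-1}$, pick $a_k\in F_k$ such that $W^{\xi_k}_{a_k}$ is not in $\script U$ and contains none of these numbers. This excludes at most $k+1$ elements of $F_k$. Then pick a new number
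\[s_k\in N_H(c_\alpha)\setminus\bigcup_{l\leq k}W^{\xi_l}_{a_l},\]
which is possible as this set lies in $\script U$. The set $S_\alpha=\{s_k:k\in\N\}$ misses every $W^{\xi_k}_{a_k}$.

For any model of $G$ in $H'$, with top map $f$, there is a $\xi$ such that $V_a\cap\N=W^\xi_a$ for all nodes $a$ of $G$. If $f(b)=c_\alpha$, then $S_\alpha$ meets $W^\xi_a$ for every $a\in N_G(b)$. For $\alpha\geq\xi$ this implies $N_G(b)\notin\script F_{c_\alpha}$. So the model is not caught.
\end{proof}

Embeddings between full trees with tops are closely related to Lipschitz maps. Here a map $f$ on a subset of $\N^\N$ is \emph{Lipschitz} if $x\rest k=x'\rest k$ always implies $f(x)\rest k=f(x')\rest k$. A subset of $\N^\N$ is \emph{$\aleph_1$-dense} if it contains exactly $\aleph_1$ extensions of each finite sequence. Switzer's axiom $\mathsf{BA}_{\rm Lip}(\w^\w)$ demands a Lipschitz injection between any two $\aleph_1$-dense sets, and the preprint \cite{Switzer} states that it is consistent. Since this might suggest a way to rescue the assertion of \cite{BGP}, we record that our coding refutes this axiom too.

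\begin{myobs}
For every $X\subseteq\N^\N$ of size $\aleph_1$ there is an $\aleph_1$-dense $Y\subseteq\N^\N$ with no Lipschitz injection $X\to Y$.
\end{myobs}

\begin{proof}
Enumerate $X$ as $\{x_\beta:\beta<\w_1\}$. For $\alpha<\w_1$ fix surjections $e_\alpha\colon\N\to\alpha+1$, distinct $r_\alpha\in2^\w$, and finite sequences $s_\alpha$ such that each finite sequence occurs $\aleph_1$ times. Let $y_\alpha$ extend $s_\alpha$, and for $k\geq|s_\alpha|$ let $y_\alpha(k)$ be an integer coding both $r_\alpha\rest k$ and $\langle x_{e_\alpha(n)}\rest(k+2):n\leq k\rangle$. The $y_\alpha$ are distinct and form an $\aleph_1$-dense set $Y$.

Let $x_\beta\mapsto y_{g(\beta)}$ be injective. By Fodor's Lemma there are $n$ and $s$ such that $\beta=e_{g(\beta)}(n)$ and $s_{g(\beta)}=s$ for uncountably many $\beta$. Two of these $x_\beta$ have images whose longest common initial segment has length $k+1$ for some $k\geq n+|s|$. Coordinate $k$ of the images shows that the two points agree on their first $k+2$ coordinates. So the map is not Lipschitz.
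\end{proof}

\section{What remains true under Martin's Axiom}

We construct a tree together with all the required embeddings. As in \cite[Lemma~4.3]{BGP} and the work on dense sets of reals cited there, the image of each top is confined to a countable set. The difference is that our branches are not given in advance, so we can make them split whenever an amalgamation requires it.

\begin{mylem}\label{common}
Assume MA+$\neg$CH, and let $\kappa<\cont$. For $i<\kappa$ let $H_i$ be an $(\aleph_0,\aleph_1)$-graph with tops $\{c^i_\gamma:\gamma<\w_1\}$. Then there is a full binary tree with tops $\{x_\alpha:\alpha<\w_1\}$ that embeds as a subgraph into every $H_i$, in such a way that each $x_\alpha$ is sent to some $c^i_\gamma$ with $\gamma\geq\alpha$.
\end{mylem}

\begin{proof}
Call a finite set of nodes of $H_i$ \emph{large} if uncountably many tops are adjacent to all its elements. Delete from $H_i$ the countably many tops whose neighbourhood includes a finite set that is not large. Large sets remain large, and now every finite subset of the neighbourhood of a top is large. As there are only countably many large sets, we can recursively choose pairwise disjoint countable sets of remaining tops $B^i_\alpha\subseteq\{c^i_\gamma:\gamma\geq\alpha\}$, for $\alpha<\w_1$, such that every large set has a common neighbour in every $B^i_\alpha$.

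Let $\mathbb P$ consist of the tuples $p=(n,I,D,(s_\alpha)_{\alpha\in D},(g_i)_{i\in I},f)$ such that
\begin{enumerate}[label=(\alph*)]
\item\label{Pa} $n\in\N$, the sets $I\subseteq\kappa$ and $D\subseteq\w_1$ are finite, and $s_\alpha\in2^n$ for $\alpha\in D$,
\item\label{Pb} $g_i$ is an injection from $2^{\leq n}$ to the nodes of $H_i$ that maps every chain to a large set,
\item\label{Pc} $f$ has domain $I\times D$, and $f(i,\alpha)\in B^i_\alpha$ is adjacent to $g_i(s)$ for all $s\subseteq s_\alpha$,
\item\label{Pd} the sequences $s_\alpha$ are distinct.
\end{enumerate}
Put $q\leq p$ if $n^q\geq n^p$, $I^q\supseteq I^p$ and $D^q\supseteq D^p$, and the $s_\alpha$, $g_i$ and $f$ of $q$ extend those of $p$.

\begin{myclaim*}
Suppose that a tuple satisfies \ref{Pa}--\ref{Pc}, and that each $t\in2^n$ equals $s_\alpha$ for at most two $\alpha$. Then it extends to a condition of height $n+1$ with the same $I$, $D$ and $f$.
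\end{myclaim*}

To prove this, extend the $s_\alpha$ to distinct sequences $s'_\alpha\in2^{n+1}$. For each $i\in I$, go through the $t\in2^{n+1}$ one at a time. If $t=s'_\alpha$, let $c=f(i,\alpha)$. Otherwise use \ref{Pb} to find a top $c$ adjacent to $g_i(s)$ for all $s\subsetneq t$. In either case let $g_i(t)$ be a neighbour of $c$ that is not yet a value of $g_i$. The image of the chain ending in $t$ lies in $N(c)$, so it is large. This proves the claim.

We check that three kinds of requirement can be met below any condition. First, the claim lets us increase $n$ at will. Second, to add a new $\alpha$ to $D$, apply the claim once. Since $|D|\leq 2^n$, some $t\in2^{n+1}$ is then unoccupied. Put $s_\alpha=t$, and for each $i\in I$ let $f(i,\alpha)\in B^i_\alpha$ be a common neighbour of the large set $\{g_i(s):s\subseteq t\}$. Third, to add a new $i$ to $I$, let $g_i$ be any injection of $2^{\leq n}$ into the neighbourhood of one top of $H_i$, and choose the values $f(i,\alpha)$ in the same way.

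Next we show that $\mathbb P$ is ccc. Among any uncountably many conditions there are uncountably many with the same $n$ whose sets $I$ form a $\Delta$-system with root $I^*$ and whose sets $D$ form a $\Delta$-system with root $D^*$. Since the sets $B^i_\alpha$ are countable, two of these conditions, $p$ and $q$, agree on $s_\alpha$ for $\alpha\in D^*$, on $g_i$ for $i\in I^*$, and on $f\rest(I^*\times D^*)$. Put $I=I^p\cup I^q$ and $D=D^p\cup D^q$, and take all the $s_\alpha$ and $g_i$ from $p$ and $q$. The domains of $f^p$ and $f^q$ meet in $I^*\times D^*$, so $f^p\cup f^q$ is a function. Extend it to $I\times D$ by choosing common neighbours of large sets as before. The resulting tuple satisfies the hypothesis of the claim, which yields a condition below both $p$ and $q$.

By MA, some filter meets the $\max(\kappa,\aleph_1)<\cont$ dense sets described above. Taking unions along it, we obtain distinct branches $x_\alpha\in2^\w$, injections $g_i$ on $2^{<\w}$, and a function $f$ on $\kappa\times\w_1$. For each $i$ the map $x_\alpha\mapsto f(i,\alpha)$ is injective, as the sets $B^i_\alpha$ are disjoint. By \ref{Pc}, it combines with $g_i$ to give the required embedding into $H_i$.
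\end{proof}

\begin{proof}[Proof of Theorem~\ref{MAthm}]
For each $G\in\script G$, Theorem~\ref{main} provides an $(\aleph_0,\aleph_1)$-graph $H_G$ of which $G$ is not a minor. Apply Lemma~\ref{common} to $\script H\cup\{H_G:G\in\script G\}$.
\end{proof}

The hypothesis of our next theorem is consistent. It holds after forcing MA+$\cont=\aleph_3$ with a ccc partial order over a model of GCH, because every club subset of $\w_1$ in a ccc extension includes one from the ground model. Hence MA+$\neg$CH cannot replace OCA in Theorem~\ref{OCAthm}.

\begin{mythm}\label{noMA}
Assume MA+$\neg$CH, and suppose that the club filter on $\w_1$ has a base of size less than $\cont$. Then for every $(\aleph_0,\aleph_1)$-graph $G$ there is a full binary tree with tops $T$ that has no restriction of $G$ as a minor.
\end{mythm}

\begin{proof}
Let $\script C$ be such a base, consisting of clubs, and let $\{b_\beta:\beta<\w_1\}$ be the tops of $G$. For $C\in\script C$, Lemma~\ref{coding} gives a graph $H_C$ with tops $\{c_\gamma:\gamma<\w_1\}$ in which no model is caught by the lists
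\[\script F_{c_\gamma}=\{N_G(b_\beta):\beta<\min(C\setminus(\gamma+1))\}.\]
Let $T$, with tops $x_\alpha$, be obtained by applying Lemma~\ref{common} to all the $H_C$.

Suppose that a restriction of $G$ has a model in $T$, with top map $b_\beta\mapsto x_{g(\beta)}$. As $g$ is injective, there is a $C\in\script C$ such that $g(\beta)<\delta$ implies $\beta<\delta$ for all $\delta\in C$ and $\beta\in\dom(g)$. Compose the model with the embedding of $T$ into $H_C$. For $\beta\in\dom(g)$, the new top map sends $b_\beta$ to some $c_\gamma$ with $\gamma\geq g(\beta)$. Then $\min(C\setminus(\gamma+1))$ exceeds $g(\beta)$, and hence exceeds $\beta$. So the new model is caught, a contradiction.
\end{proof}

\section{More on full binary trees with tops}

It remains to prove Theorems~\ref{OCAthm} and~\ref{exact}(b). Both use the same way of building an embedding. Let $H$ be a colourful graph with set of tops $B$, and take $2^{<\w}$ as the set of colours. For $c\in B$ and $s\in2^{<\w}$ fix a neighbour $w_c(s)$ of $c$ of colour $s$. Also fix distinct $r_c\in2^\w$ for $c\in B$. Call two pairs $(x,c),(y,d)\in2^\w\times B$ \emph{coherent} if $x\neq y$, $c\neq d$, and $w_c(s)=w_d(s)$ for every common initial segment $s$ of $x$ and $y$.

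\begin{mylem}\label{coherent}
Let $K\subseteq2^\w\times B$ be uncountable and pairwise coherent. Then the full binary tree whose tops are the first coordinates of the pairs in $K$ embeds into $H$ as a subgraph.
\end{mylem}

\begin{proof}
For $(x,c)\in K$, send $x$ to $c$ and each initial segment $s$ of $x$ to $w_c(s)$. By coherence, this is well defined, and injective on tops. Send every remaining $s\in2^{<\w}$ to any node of colour $s$. Distinct nodes receive images of distinct colours, and all edges are preserved.
\end{proof}

The axiom OCA says that every graph on a separable metric space whose edge relation is open has either a countable chromatic number or an uncountable complete subgraph. It is consistent with ZFC and implies $\mathfrak b=\aleph_2$ \cite[\S8]{Todorcevic}. The following proof is modelled on the argument given there that OCA yields an uncountable increasing partial map between any two uncountable sets of reals.

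\begin{proof}[Proof of Theorem~\ref{OCAthm}]
We may assume that $T$ is full. Let $X$ be its set of tops. Since $\mathfrak r\geq\mathfrak b>\aleph_1$, the graph $H$ is colourful, and we use the notation above. Regard $X\times B$ as a separable metric space via the injection
\[(x,c)\mapsto(x,r_c,w_c)\in2^\w\times2^\w\times\N^{2^{<\w}}.\]
The coherence of two pairs is witnessed by finitely many coordinates, so it defines an open graph on $X\times B$. By OCA and Lemma~\ref{coherent}, it suffices to show that this graph is not countably chromatic.

Partition $X\times B$ into countably many classes. For every $c\in B$ there are distinct $x_c,y_c\in X$ such that $(x_c,c)$ and $(y_c,c)$ lie in one class $P_c$. Let $s_c$ be the longest common initial segment of $x_c$ and $y_c$, named so that $x_c$ continues it with $0$ and $y_c$ with $1$. As $B$ is uncountable, there are $c\neq d$ such that $P_c=P_d$, $s_c=s_d$, and $w_c(s)=w_d(s)$ for all $s\subseteq s_c$. Then $(x_c,c)$ and $(y_d,d)$ are coherent and lie in the same class.
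\end{proof}

For the last proof we use Bartoszy\'nski's characterisation of $\addN$, see \cite[\S2.3]{BJ}. Let $h\in\N^\N$ tend to infinity. Then $\addN>\aleph_1$ if and only if for every $Y\subseteq\N^\N$ of size at most $\aleph_1$ there are sets $S(n)$ with $|S(n)|\leq h(n)$ such that each $y\in Y$ satisfies $y(n)\in S(n)$ for all but finitely many $n$. A connection between Lipschitz maps and $\addN$ also appears in \cite{Switzer}.

\begin{proof}[Proof of Theorem~\ref{exact}(b)]
Suppose that $\addN>\aleph_1$, and let $H$ be an $(\aleph_0,\aleph_1)$-graph. It is colourful by Lemma~\ref{reaping}, and we again use the notation above. Put $\ell_n=0+1+\dots+n$ and
\[y_c(n)=\big\langle w_c\rest2^{\leq\ell_{n+1}},\ r_c\rest n\big\rangle.\]
These values lie in a countable set, so the characterisation applies with $h(n)=2^n$. Choose $m$ and an uncountable $B'\subseteq B$ such that, for $c\in B'$, we have $y_c(n)\in S(n)$ for all $n\geq m$, and $y_c\rest m$ does not depend on $c$. Then for every $n$ the set $\{y_c(n):c\in B'\}$ has at most $2^n$ elements. Give them distinct binary sequences of length $n$ as names.

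For $c\in B'$ let $x_c\in2^\w$ be the concatenation of the names of $y_c(0),y_c(1),\dots$. The $x_c$ are distinct, because the $r_c$ are. Suppose that $s$ is a common initial segment of $x_c$ and $x_d$, with $\ell_n\leq|s|<\ell_{n+1}$. Then $y_c(n)$ and $y_d(n)$ have the same name, so they are equal, and therefore $w_c(s)=w_d(s)$. Thus the pairs $(x_c,c)$ are pairwise coherent, and Lemma~\ref{coherent} gives a full binary tree with tops as a subgraph of $H$.

Conversely, suppose that every $(\aleph_0,\aleph_1)$-graph has a full binary tree with tops as a minor, and let $Y=\{y_\beta:\beta<\w_1\}\subseteq\N^\N$. For $\alpha<\w_1$ fix surjections $e_\alpha\colon\N\to\alpha+1$ and distinct $r_\alpha\in2^\w$, and put
\[z_\alpha(k)=\big\langle r_\alpha\rest k,\ \langle y_{e_\alpha(n)}(k):n\leq k\rangle\big\rangle.\]
Let $H$ be the forest with tops $c_\alpha$ given by $v_{c_\alpha}(k)=z_\alpha\rest(k+1)$, and let $f$ be the top map of a model of a full binary tree with tops in $H$. Distinct $x,x'\in\dom(f)$ with $x\rest k=x'\rest k$ have at least $k+1$ common neighbours. By Lemma~\ref{separation}, they satisfy $v_{f(x)}(k)=v_{f(x')}(k)$. So $z_\alpha(k)$ takes at most $2^k$ values as $c_\alpha$ ranges over $\ran(f)$, and the set
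\[S(k)=\{y_{e_\alpha(n)}(k):c_\alpha\in\ran(f),\ n\leq k\}\]
has at most $(k+1)2^k$ elements. As $\ran(f)$ is uncountable, every $\beta<\w_1$ equals $e_\alpha(n)$ for some $c_\alpha\in\ran(f)$ and some $n$. Then $y_\beta(k)\in S(k)$ for all $k\geq n$. Hence $\addN>\aleph_1$.
\end{proof}

By Lemmas~\ref{catch} and~\ref{coding}, a minor-minimal $(\aleph_0,\aleph_1)$-graph could have no colourful minor, and by Theorem~\ref{minimal} it could exist only if $\mathfrak r=\aleph_1<\cont$. We have not been able to exclude this case.

\begin{myquest}
Does ZFC alone prove that there is no minor-minimal $(\aleph_0,\aleph_1)$-graph?
\end{myquest}

\end{document}
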